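\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}

\begin{document}

\title{Detecting even the faintest communities\\is as hard as finding small cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(\alpha,\beta)$-community in a graph is a set $S$ in which each member has at least $\alpha|S|$ neighbors and each outsider has at most $\beta|S|$. Rubinstein \cite{Rub17} derived from the Exponential Time Hypothesis (ETH) that it takes quasi-polynomial time to find a community with constant, or slowly vanishing, gap $\alpha-\beta$. Refutations of ETH have since been announced.

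We strengthen this theorem and make it independent of ETH. For every constant $\epsilon>0$, we give a deterministic polynomial-time reduction from detecting cliques of logarithmic size to telling apart the following two cases for an $n$-vertex graph:
\begin{itemize}
\item some set is a $(1,\epsilon)$-community;
\item no set is a $(\beta+n^{-1/2+\epsilon},\beta)$-community, whatever the value of $\beta$.
\end{itemize}
The exponent $1/2$ is optimal. It follows that the problem has no polynomial-time algorithm unless $\FPT=\Wone$, and that its complexity is $n^{\Theta(\log n)}$ under the $k\times k$ Clique Hypothesis. Under the counting version of that hypothesis, we also show that counting $(1,\epsilon)$-communities has complexity $n^{\Theta(\log n/\log(1/\epsilon))}$ for $n^{-o(1)}\le\epsilon\le1/3$.
\end{abstract}

\section{Introduction}

A community in a social or biological network is a group whose members are tied to it more closely than anyone else is. There are many ways to make this precise \cite{For10}. We study the one introduced by Mishra, Schreiber, Stanton, and Tarjan \cite{MSST07}. Throughout, $N(v)$ is the neighborhood of $v$ \emph{including $v$ itself}; this is the convention under which cliques have $\alpha=1$.

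\begin{defn}[$(\alpha,\beta)$-Community]
Let $G=(V,E)$ be an undirected graph and let $\alpha>\beta\ge0$. A nonempty set $S\subseteq V$ is an $(\alpha,\beta)$-community if it has:
\begin{description}
\item[Strong ties] $|N(v)\cap S|\ge\alpha|S|$ for all $v\in S$; and
\item[Weak ties] $|N(u)\cap S|\le\beta|S|$ for all $u\in V\setminus S$.
\end{description}
We say that $S$ \emph{has gap $\gamma$} if it is a $(\beta+\gamma,\beta)$-community for some $\beta\in[0,1]$.
\end{defn}

Communities with constant gap can be listed in time $n^{O(\log n)}$, as shown by Arora, Ge, Sachdeva, and Schoenebeck \cite{AGSS12}. The strongest hardness result we know of is due to Rubinstein \cite{Rub17}. He proved that for some $\epsilon=o(1)$, ETH implies an $n^{\tilde\Omega(\log n)}$ lower bound for distinguishing graphs with a $(1,\epsilon)$-community from graphs with no community of gap $\epsilon$.

This leaves three questions. The first concerns the assumption. In October 2026, OpenAI and Anthropic announced subexponential algorithms that refute both ETH and its counting version (see the account in \cite{MIT26}). Rubinstein's reduction remains valid, and it gives a bound of $n^{\log^{1-o(1)}n}$ under the surviving Satisfiability Hypothesis (SH).\footnote{SH \cite{SH90} is equivalent to the statement that, for every constant $a>0$, 3SAT with $L$ clauses has no $2^{O(L^{1-a})}$-time algorithm \cite{MIT26}.} However, it passes through a PCP for 3SAT, so it needs 3SAT to be hard. Is community detection hard merely because {\sc Clique} is? Second, can the lower-order loss in the exponent be removed? Third, the gap $\epsilon$ in \cite{Rub17} is larger than $1/\log n$. Could an efficient algorithm find a much fainter community, say with gap $n^{-0.1}$?

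Our main theorem is an unconditional reduction that addresses all three.

\begin{thm}\label{thm:main}
There are an absolute constant $c$ and a deterministic algorithm as follows. Its input is an $h$-vertex graph $H$, an integer $k\ge2$, and $\epsilon\in(0,1/4]$. In time $(2^kh)^{1/\epsilon^c}$ it outputs a graph $G$, with $n$ vertices, such that:
\begin{description}
\item[Completeness] If $H$ has a $k$-clique, then $G$ has a $(1,\epsilon)$-community.
\item[Soundness] If $H$ has no $k$-clique, then $G$ has no community with gap $n^{-1/2+\epsilon}$.
\end{description}
\end{thm}

For constant $\epsilon$ and $k=O(\log h)$ the reduction takes polynomial time. The exponent $1/2$ cannot be increased, since every graph has a community with gap $n^{-1/2}$, and one can be found in polynomial time (Fact \ref{fact:sqrt}).

Let {\sc Gap-Community}$_\epsilon$ be the problem of distinguishing the two outcomes in Theorem \ref{thm:main}. In {\sc $K\times K$ Clique} \cite{LMS18} one is given a graph on $[K]\times[K]$ and seeks a clique with one vertex in each row. The \emph{$k\times k$ Clique Hypothesis}, proposed by Szeider \cite{Sze26} after the refutation of ETH, says that this cannot be done in time $2^{o(K\log K)}$.

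\begin{cor}\label{cor:main}
For every constant $\epsilon\in(0,1/4]$, {\sc Gap-Community}$_\epsilon$ cannot be solved
\begin{enumerate}
\item[(a)] in polynomial time, assuming $\FPT\ne\Wone$;
\item[(b)] in time $n^{O(\log^{1-a}n)}$ for any constant $a>0$, assuming SH;
\item[(c)] in time $n^{o(\log n)}$, assuming the $k\times k$ Clique Hypothesis.
\end{enumerate}
For $\epsilon=1/\log\log n$, part (b) still holds, and part (c) holds for time $n^{\log n/(\log\log n)^{c'}}$, where $c'$ is an absolute constant.
\end{cor}

Part (c) matches the algorithm of \cite{AGSS12} for all constants $0<\beta<\alpha\le1$. A proposed community is easy to verify, so the same bounds hold for \emph{finding} a community with gap $n^{-1/2+\epsilon}$ when a $(1,\epsilon)$-community is promised.

For counting $(1,\epsilon)$-communities, \cite{Rub17} proved a bound of $n^{\log^{1-o(1)}n}$ for some $\epsilon=o(1)$, assuming \#ETH. Our second result determines the exponent as a function of $\epsilon$, up to a constant factor.

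\begin{thm}\label{thm:count}
Let $\epsilon=\epsilon(n)\in(0,1/3]$ be non-increasing and computable in time $\poly(n)$, and put $\lambda(n)\triangleq\log n/\log(1/\epsilon(n))$. The $(1,\epsilon)$-communities of an $n$-vertex graph can be listed in time $n^{\lambda(n)+O(1)}$. If $\lambda(n)\to\infty$, they cannot be counted in time $n^{o(\lambda(n))}$ unless the solutions of {\sc $K\times K$ Clique} can be counted in time $2^{o(K\log K)}$.
\end{thm}

The algorithm shows that Corollary \ref{cor:main}(c) has to weaken when $\epsilon\to0$. For {\sc Gap-Community}$_\epsilon$ we do not determine the exact rate: Theorem \ref{thm:main} loses a factor $\poly(1/\epsilon)$ in the exponent, whereas the algorithm saves only $\log(1/\epsilon)$.

\subsection{Related works}

The closest work is \cite{Rub17}, which answered a question of Braverman, Ko, Rubinstein, and Weinstein \cite{BKRW17}. Before that, Balcan, Borgs, Braverman, Chayes, and Teng \cite{BBBCT13} had based the hardness of finding $(1,1-\gamma)$-communities, for a small constant $\gamma$, on Planted Clique. Theorem \ref{thm:main} with $k=\lceil3\log h\rceil$ extends Planted Clique hardness to our parameters, because $G(h,1/2)$ is unlikely to have a clique of that size.

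\subsubsection*{Quasi-polynomial hardness}

The usual route to such lower bounds combines a short PCP with the birthday repetition of Aaronson, Impagliazzo, and Moshkovitz \cite{AIM14}; examples are \cite{BKRW17,Rub17}. Golowich \cite{Gol26} recently obtained a nearly optimal dependence on the accuracy for free games and Nash equilibria. These results lose lower-order factors in the exponent. Our reduction uses neither a PCP nor birthday repetition.

\subsubsection*{Reductions from {\sc Clique}}

Lin \cite{Lin21} created a gap for parameterized {\sc Clique} by viewing a solution as $k$ vectors and encoding them with the Hadamard code. Karthik and Khot \cite{KK22} developed this over larger fields. Our counting reduction uses the same kind of encoding, applied to both the rows and the columns of a matrix. For other recent lower bounds that replace ETH by $\FPT\ne\Wone$, see \cite{Mol26,KK26}.

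\subsubsection*{Testing codes}

Our main external tool is the existence of locally testable codes with constant rate, distance, and locality \cite{DELLM22,PK22}. We amplify their distance by grouping symbols along an expander, as in \cite{ABNNR92}. Our list decoding lemma transfers parity checks from the columns of a tensor codeword to its rows. Dinur, Sudan, and Wigderson \cite{DSW06} used this idea when rows and columns mostly agree; we need it when they rarely do. The lemma's conclusion resembles the correlated agreement theorems for Reed--Solomon codes \cite{BCIKS20}.

\subsection{Overview of proofs}

We keep two features of the construction in \cite{Rub17}.
\begin{description}
\item[Proper vertices] A solution is encoded as a two-dimensional codeword. A proper vertex proposes values for a few rows and columns, and consistent proposals are joined by an edge, as in \cite{FGLSS96}.
\item[Auxiliary vertices] These are duplicated so that no community can contain them. The weak ties condition then limits how much of a community can lie in the neighborhood of any one of them. In \cite{Rub17} this forces a community to spread over many rows and columns.
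\end{description}
We call the set of proper neighbors of an auxiliary vertex a \emph{test}. The main change is that tests also verify the constraints of the instance. Edges between proper vertices check only consistency, and do not depend on the edges of $H$.

\subsubsection*{Completeness}

Write a $k$-clique as a matrix $X$ whose rows name its vertices. For each way in which two rows could violate the clique condition, we add a test containing the proper vertices that are consistent with that violation. If $X$ commits the violation, the test contains every vertex that describes $X$. Otherwise, by the distance of the code, it contains few of them. A single violated constraint is therefore fully visible, and no PCP is needed. With a code of constant rate, a vertex is described by $O(k+\log h)$ bits.

\subsubsection*{Soundness}

For counting we only need to understand $(1,\epsilon)$-communities. These are maximal cliques, and linear algebra suffices.

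For detection, the gap is too small to absorb any error term. We prove an exact comparison instead: if $H$ has no $k$-clique, then for every nonempty set $S$ of proper vertices, some test $T$ and some $v\in S$ satisfy $|T\cap S|\ge|N(v)\cap S|$. To find them, we pick one member of $S$ for each index that occurs in $S$, and list-decode these representatives. Apart from a few exceptional indices, the neighbors of a typical representative $v$ are of two kinds. Some are explained by one particular matrix on the list, and a violation of that matrix covers all of them. The rest form a small fraction of the unexplained part of $S$, and the most popular indices of that part outweigh them. A single test combines the violation with all these indices.

It remains to keep auxiliary vertices out of communities. Identical copies do not suffice for small gaps, since a small set may contain just one copy. We place $r^2$ copies on a ring and join those within distance $r$. Any community that meets a ring then has gap at most $3/r$, which leads to the exponent $1/2$.

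\section{Preliminaries}

Logarithms are to base $2$. For a matrix or column vector $Z$, we write $Z_i$ for its $i$-th row and $\wt(Z)$ for the fraction of its rows that are nonzero.

\subsection*{Communities that are easy to find}

\begin{fact}\label{fact:sqrt}
In any $n$-vertex graph, a community with gap $n^{-1/2}$ can be found in polynomial time.
\end{fact}
\begin{proof}
If $|N(v)|\ge\sqrt n$ for all $v$, then $V$ is an $(n^{-1/2},0)$-community. Otherwise extend a vertex with $|N(v)|<\sqrt n$ greedily to a maximal clique $S$. This is a $(1,1-1/|S|)$-community, and $|S|<\sqrt n$.
\end{proof}

The next fact is the sampling argument of \cite{AGSS12}, specialized to $\alpha=1$.

\begin{fact}\label{fact:alg}
All $(1,\epsilon)$-communities can be listed in time $n^{\log n/\log(1/\epsilon)+O(1)}$.
\end{fact}
\begin{proof}
Draw $p=\lfloor\log n/\log(1/\epsilon)\rfloor+1$ independent uniform members of such a community $S$. A given outsider is adjacent to all of them with probability at most $\epsilon^p<1/n$. Hence $S$ is the common neighborhood of some $p$-tuple, and we can try every tuple.
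\end{proof}

\subsection*{Clique}

Given $H$ and $k\ge2$, let $\Sigma$ be a finite space of row vectors with $|\Sigma|\ge h$. Identify the vertices of $H$ with distinct elements of $\Sigma$, and fix an order on them. A \emph{pattern} is a tuple $\varphi=(i,j,x,x')$ with $1\le i<j\le k$ and $x,x'\in\Sigma$. It is \emph{forbidden} unless $x,x'$ are adjacent vertices of $H$ with $x<x'$. Forbidden patterns always exist; take $x=x'$.

A matrix $X$ with at least $k$ rows from $\Sigma$ \emph{contains} $\varphi$ if $X_i=x$ and $X_j=x'$. It is \emph{valid} if it contains no forbidden pattern. Thus $X$ is valid exactly when its first $k$ rows list a $k$-clique in increasing order.

We also use the standard grouping reduction (cf.\ \cite{CHKX06}).

\begin{fact}\label{fact:group}
For $2\le k\le K$, {\sc $K\times K$ Clique} reduces to $k$-{\sc Clique} on at most $K^{3K/k}$ vertices, preserving the number of solutions. 3SAT with $L$ clauses reduces to $\lceil\sqrt L\rceil$-{\sc Clique} on $2^{O(\sqrt L)}$ vertices. Both reductions take time polynomial in these bounds.
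\end{fact}
\begin{proof}
Split the rows, or the clauses, into $k$ groups of nearly equal size. Create a vertex for each solution of each group, and join compatible solutions of different groups. This gives at most $kK^{\lceil K/k\rceil}\le K^{3K/k}$ vertices in the first case and $k\cdot8^{\lceil L/k\rceil}$ in the second.
\end{proof}

\subsection*{Locally testable codes}

A matrix or column vector $Z$ over $\F_2$ with $m$ rows \emph{violates} a set $P\subseteq[m]$ if $\sum_{i\in P}Z_i\ne0$.

\begin{thm}[Dinur, Evra, Livne, Lubotzky, and Mozes \cite{DELLM22}]\label{thm:ltc}
There are constants $D,R\in\mathbb N$ and $\delta,\kappa\in(0,1]$ as follows. Given $\ell_0$, one can compute in time $\poly(\ell_0)$ a matrix $M\in\F_2^{m\times\ell}$ with $\ell_0\le\ell\le m\le R\ell_0$, for which there is a multiset of subsets of $[m]$, called checks, such that:
\begin{enumerate}
\item[(i)] $\wt(Mx)\ge\delta$ for every nonzero $x\in\F_2^\ell$;
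\item[(ii)] $M$ violates no check, each check has size at most $D$, and each $i\in[m]$ lies in at most a $D/m$ fraction of the checks;
\item[(iii)] every $z\in\F_2^m$ violates at least a $\kappa\cdot\min_x\wt(z-Mx)$ fraction of the checks.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{DELLM22}, with some features of its construction made explicit. The code is linear, and its coordinates are the squares of a bounded-degree complex. The tester picks a uniform vertex and checks that the incident squares form a word of a fixed linear code. Choosing one random parity check of that code loses only a constant in $\kappa$. Each square has four vertices, which gives the last part of (ii). The vertex sets are the groups $\mathrm{PSL}_2(q^i)$ for a fixed $q$, so consecutive block lengths have bounded ratio, which gives $R$.

Testability extends from vectors to matrices, in the spirit of tests for interleaved codes \cite{AHIV17}.

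\begin{lem}\label{lem:matrix}
Let $\theta<\kappa\delta/3$. If $Z\in\F_2^{m\times\ell}$ violates at most a $\theta$ fraction of the checks, then $\wt(Z-MX)\le2\theta/\kappa$ for some $X\in\F_2^{\ell\times\ell}$.
\end{lem}
\begin{proof}
For each $y\in\F_2^\ell$, the vector $Zy$ violates at most a $\theta$ fraction of the checks. So $Zy=Mx_y+w_y$ for some $x_y$ and some $w_y$ with $\wt(w_y)\le\theta/\kappa$. The codeword $M(x_y+x_{y'}+x_{y+y'})=w_y+w_{y'}+w_{y+y'}$ has weight less than $\delta$, so $x_{y+y'}=x_y+x_{y'}$ by (i). Hence $x_y=Xy$ for a matrix $X$, and $(Z-MX)y=w_y$. For uniform $y$, the expected weight of $(Z-MX)y$ is $\wt(Z-MX)/2$.
\end{proof}

\subsection*{Sampling with an expander}

\begin{fact}\label{fact:sampler}
Given $m$ and $\zeta\in(0,1/2]$, one can construct in time $\poly(m,1/\zeta)$ lists $\Gamma(e)\in[m]^t$ for $e\in[m]$, with $t=\poly(1/\zeta)$, such that:
\begin{enumerate}
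\item[(i)] $i$ occurs in $\Gamma(e)$ as many times as $e$ occurs in $\Gamma(i)$;
\item[(ii)] for every $Y\subseteq[m]$, all but at most $\zeta m$ of the lists have at least a $|Y|/m-\zeta$ fraction of their entries in $Y$.
\end{enumerate}
\end{fact}
\begin{proof}
Take a constant-degree expander multigraph on $[m]$ (see e.g.\ \cite{Din07}), with loops added to bound its spectrum away from $-1$. Raise it to a power $O(\log(1/\zeta))$, so that all nontrivial normalized eigenvalues have absolute value at most $\zeta^2$. Let $\Gamma(e)$ list the neighbors of $e$. For uniform $e$, the fraction of $\Gamma(e)$ in $Y$ has mean $|Y|/m$ and variance at most $\zeta^4$. Chebyshev's inequality gives (ii).
\end{proof}

\section{Hardness of Counting Communities}

\begin{thm}\label{thm:pars}
There is an absolute constant $c_0\ge1$ as follows. Given a graph $H$ on $h\ge2$ vertices, $k\ge2$, $\epsilon\in(0,1/3]$, and an integer $n\ge(h/\epsilon^k)^{c_0}$, one can construct in time $\poly(n)$ an $n$-vertex graph whose $(1,\epsilon)$-communities are in bijection with the $k$-cliques of $H$.
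\end{thm}

\subsubsection*{Construction}

Let $q$ be the power of two in $[1/\epsilon,2/\epsilon)$, let $d=\lceil\log_qh\rceil$, and take $\Sigma=\F_q^d$. The proper vertices are the tuples
\[
(y,a,z,b)\in\F_q^k\times\F_q^d\times\F_q^d\times\F_q^k\qquad\text{with}\qquad a\cdot z=y\cdot b.
\]
Such a vertex asserts that an unknown $X\in\F_q^{k\times d}$ satisfies $X^\top y=a$ and $Xz=b$. Join $(y,a,z,b)$ to $(y',a',z',b')$ if $a\cdot z'=y\cdot b'$ and $a'\cdot z=y'\cdot b$.

The tests are the following sets of proper vertices:
\begin{enumerate}
\item for each nonzero $w\in\F_q^k$, those with $w\cdot y=0$;
\item for each nonzero $w\in\F_q^d$, those with $w\cdot z=0$;
\item for each forbidden pattern $(i,j,x,x')$, those with $b_i=x\cdot z$ and $b_j=x'\cdot z$.
\end{enumerate}
For each test, add two auxiliary vertices joined to exactly the vertices of that test. There are now at most $q^{2(k+d)}+2(q^k+q^d+k^2q^{2d})\le(h/\epsilon^k)^{c_0}$ vertices. Add further copies of an auxiliary vertex to reach exactly $n$. Distinct auxiliary vertices are never adjacent.

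\subsubsection*{Completeness}

For $X\in\F_q^{k\times d}$, let $S_X\triangleq\{(y,X^\top y,z,Xz):y\in\F_q^k,\ z\in\F_q^d\}$. This set is a clique, and it determines $X$. We show that it is a $(1,\epsilon)$-community when $X$ is valid.

A proper vertex $(y,a,z,b)\notin S_X$ has $a\ne X^\top y$ or $b\ne Xz$. It is adjacent to the member indexed by $(y',z')$ only if $(a-X^\top y)\cdot z'=0$ and $y'\cdot(b-Xz)=0$. This holds for at most a $1/q\le\epsilon$ fraction of the members.

A test of the first two kinds contains exactly a $1/q$ fraction of $S_X$. A test of the third kind contains the members with $(X_i-x)\cdot z=(X_j-x')\cdot z=0$. Since $X$ is valid, one of these two equations is nontrivial, so the fraction is again at most $1/q$.

\subsection{Soundness}

\subsubsection*{Structure of $(1,\epsilon)$-communities}

\begin{claim}\label{claim:structure}
Every $(1,\epsilon)$-community $S$ equals $S_X$ for a valid $X$.
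\end{claim}
\begin{proof}
By strong and weak ties, $S$ is a maximal clique. Suppose it contains an auxiliary vertex $u$. A second copy of $u$ lies outside $S$ and has $|S|-1$ neighbors in $S$. So $|S|-1\le|S|/3$, which forces $S=\{u\}$. But every test contains the all-zero proper vertex, so $\{u\}$ is not a maximal clique.

Thus $S$ consists of proper vertices, and by maximality no test contains all of $S$. By the first two kinds of test, the $y$-components of $S$ span $\F_q^k$ and the $z$-components span $\F_q^d$. Choose $k$ members whose $y$-components form a basis, and let $X$ be the matrix with $X^\top y=a$ for each of them.

Any member $(y',a',z',b')$ is adjacent to these $k$. So $y\cdot b'=y\cdot Xz'$ for all $y$ in the basis, and hence $b'=Xz'$. Now any two members satisfy $a\cdot z'=y\cdot b'=(X^\top y)\cdot z'$. The vectors $z'$ span $\F_q^d$, so $a=X^\top y$ for every member. Therefore $S\subseteq S_X$, and maximality gives $S=S_X$. If $X$ contained a forbidden pattern, the corresponding test would contain $S$. Hence $X$ is valid.
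\end{proof}

Together with completeness, this proves Theorem \ref{thm:pars}.

\subsubsection*{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The algorithm is Fact \ref{fact:alg}. For the lower bound, take an instance of {\sc $K\times K$ Clique} with $K$ large. Let $s$ be the least positive integer with $s\lambda(2^s)\ge24c_0^2K\log K$, and put $n=2^s$ and $\lambda=\lambda(n)$. Since $\epsilon$ is non-increasing,
\[
s\lambda=\frac{s^2}{\log(1/\epsilon(2^s))}\le\frac{4(s-1)^2}{\log(1/\epsilon(2^{s-1}))}=O(K\log K).
\]
Set $k=\lfloor\lambda/(2c_0)\rfloor$. As $K$ grows so do $s$ and $\lambda$, hence $k\ge\max\{2,\lambda/(4c_0)\}$. Also $\lambda\le s$, so $k\le\sqrt{s\lambda}\le K$. Fact \ref{fact:group} gives an instance of $k$-{\sc Clique} with
\[
\log h\le\frac{3K\log K}{k}\le\frac{s}{2c_0}\qquad\text{and}\qquad k\log\frac1{\epsilon(n)}\le\frac{s}{2c_0}.
\]
So Theorem \ref{thm:pars} applies with $n$ and $\epsilon(n)$. An $n^{o(\lambda)}$-time counting algorithm would then count the original solutions in time $2^{o(s\lambda)}=2^{o(K\log K)}$.
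\end{proof}

The same proof gives the same lower bound for deciding whether a $(1,\epsilon)$-community exists, under the $k\times k$ Clique Hypothesis itself.

\section{Hardness of Detecting Communities}

We now prove Theorem \ref{thm:main}. Decreasing $\epsilon$ strengthens both conclusions, so we may assume that $1/\epsilon$ is an integer.

\subsubsection*{Construction}

With the constants of Theorem \ref{thm:ltc}, set
\[
\eta\triangleq\frac{\epsilon^2}{32},\qquad\theta\triangleq\frac{\kappa\delta\eta}{24},\qquad\zeta\triangleq\frac\theta2\Big(\frac\eta2\Big)^{D+1}.
\]
Then $1/\zeta=\poly(1/\epsilon)$ and $\zeta\le\delta\eta^3/192$. Let $M\in\F_2^{m\times\ell}$ be given by Theorem \ref{thm:ltc} for $\ell_0=\max\{k,\lceil\log h\rceil,4/\epsilon\}$, and take $\Sigma=\F_2^\ell$. Let $\Gamma$ and $t$ be given by Fact \ref{fact:sampler} for $m$ and $\zeta$.

For an \emph{index} $e\in[m]$, let $C_e\in\F_2^{t\times\ell}$ consist of the rows of $M$ listed in $\Gamma(e)$. Any nonzero matrix $Y$ with $\ell$ rows has $\wt(MY)\ge\delta$. By Fact \ref{fact:sampler}(ii),
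\begin{equation}\label{eq:dist}
Y\ne0\quad\Longrightarrow\quad\wt(C_eY)\ge\delta/2\ \text{ for all but at most $\zeta m$ indices $e$.}
\end{equation}
In particular $C_eY=0$, or equivalently $Y^\top C_e^\top=0$, holds for at most $\zeta m$ indices.

\paragraph{Proper vertices.}
Let $V_0$ be the set of triples
\[
(e,A,B)\in[m]\times\F_2^{t\times\ell}\times\F_2^{\ell\times t}\qquad\text{with}\qquad AC_e^\top=C_eB.
\]
Such a vertex asserts that an unknown $X\in\F_2^{\ell\times\ell}$ satisfies $C_eX=A$ and $XC_e^\top=B$. Join $(e,A,B)$ to $(f,A',B')$ if
\begin{equation}\label{eq:edge}
AC_f^\top=C_eB'\qquad\text{and}\qquad A'C_e^\top=C_fB.
\end{equation}

\paragraph{Tests.}
For each forbidden pattern $\varphi=(i,j,x,x')$ and each $J\subseteq[m]$ with $|J|\le\epsilon m/2$, define
\[
T(\varphi,J)\triangleq\big\{(f,A,B)\in V_0:\ f\in J\ \text{ or }\ (B_i,B_j)=(xC_f^\top,\,x'C_f^\top)\big\}.
\]
Let $Q\ge1$ be the number of pairs $(\varphi,J)$.

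\paragraph{Rings.}
Let $W\triangleq|V_0|+Q+1$ and $r\triangleq W^{1/\epsilon}$. For each pair $(\varphi,J)$, add a \emph{ring} of $r^2$ auxiliary vertices, identified with the integers modulo $r^2$. Two vertices of the same ring are adjacent if their cyclic distance is at most $r$. Each vertex of the ring is also adjacent to all of $T(\varphi,J)$. There are no other edges.

\paragraph{Size.}
We have $|V_0|\le m2^{2t\ell}$, $Q\le k^22^{2\ell+m}$, and $n=|V_0|+Qr^2$. Hence $\log n\le\poly(1/\epsilon)\cdot(k+\log h)$, and $G$ can be built within the stated time. Since $r^2\le n\le Wr^2$ and $W\ge3$,
\begin{equation}\label{eq:gap}
\gamma\triangleq n^{-1/2+\epsilon}\ \ge\ \frac{r^{2\epsilon}}{\sqrt W\,r}\ =\ \frac{W^{3/2}}{r}\ >\ \frac3r.
\end{equation}

\subsubsection*{Completeness}

If $H$ has a $k$-clique, there is a valid $X\in\F_2^{\ell\times\ell}$. Let
\[
S\triangleq\{(f,\,C_fX,\,XC_f^\top):f\in[m]\}.
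\]
By (\ref{eq:edge}), this is a clique of $m$ proper vertices.

A proper vertex $(e,A,B)$ is adjacent to the member with index $f$ only if $(A-C_eX)C_f^\top=0$ and $C_f(B-XC_e^\top)=0$. If the vertex is outside $S$, one of the two matrices in parentheses is nonzero. By (\ref{eq:dist}), it then has at most $\zeta m\le\epsilon m$ neighbors in $S$.

The member with index $f\notin J$ lies in $T(\varphi,J)$ only if $(X_i-x)C_f^\top=(X_j-x')C_f^\top=0$. Since $X$ does not contain $\varphi$, this holds for at most $\zeta m$ indices. So each auxiliary vertex has at most $\epsilon m/2+\zeta m\le\epsilon m$ neighbors in $S$. Thus $S$ is a $(1,\epsilon)$-community.

\subsection{Soundness}

\begin{lem}\label{lem:sound}
If $H$ has no $k$-clique, then $G$ has no community with gap $\gamma$.
\end{lem}

\subsubsection*{Auxiliary vertices}

\begin{claim}\label{claim:ring}
A community $S$ with gap $\gamma$ is contained in $V_0$.
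\end{claim}
\begin{proof}
Every auxiliary vertex $u$ has $|N(u)|\le2r+1+|V_0|\le3r$. If $S$ contained a whole ring, strong ties would give $\gamma r^2\le\gamma|S|\le3r$, contradicting (\ref{eq:gap}).

Suppose then that $S$ contains some but not all vertices of a ring. There is a vertex $u$ on this ring with $u\in S$ and $u+1\notin S$. Every such $u$ satisfies
\[
|N(u)\cap S|-|N(u+1)\cap S|\ \ge\ \gamma|S|\ >\ 0.
\]
Since $N(u)\setminus N(u+1)=\{u-r\}$, it follows that $u-r\in S$ and that $|S|\le1/\gamma<r$.

Now let $w$ be any member of $S$ on the ring. Let $j\ge0$ be least with $w+j+1\notin S$; then $j<r$ because $|S|<r$. Taking $u=w+j$ above shows that $w+j-r\in S$. So every member on the ring has another member among the $r$ vertices preceding it. The ring has length $r^2$, so it contains at least $r$ members. This contradicts $|S|<r$.
\end{proof}

\subsubsection*{List decoding}

The next lemma does not involve $H$. Given one row assertion for each index in a set $I$, it finds a short list of matrices explaining every column assertion that agrees with many of them. The exceptional set $F$ must not depend on $B$, because we will put it inside a test.

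\begin{lem}\label{lem:decode}
Let $I\subseteq[m]$, and let $A^{(e)}\in\F_2^{t\times\ell}$ be given for each $e\in I$. There are a set $\Lambda\subseteq\F_2^{\ell\times\ell}$ with $|\Lambda|\le4/\eta$ and a set $F\subseteq[m]$ with $|F|\le\eta m$ that have the following property. If $f\in[m]\setminus F$ and $B\in\F_2^{\ell\times t}$ satisfy
\begin{equation}\label{eq:agree}
A^{(e)}C_f^\top=C_eB
\end{equation}
for at least $\eta m$ indices $e\in I$, then $B=XC_f^\top$ for some $X\in\Lambda$.
\end{lem}

\begin{proof}
\emph{Step 1: the list.} Define
\[
I_X\triangleq\{e\in I:\wt(A^{(e)}-C_eX)<\delta/4\},\qquad\Lambda\triangleq\{X:|I_X|\ge\eta m/2\}.
\]
Every $e\in I_X\cap I_{X'}$ has $\wt(C_e(X-X'))<\delta/2$. So by (\ref{eq:dist}), $|I_X\cap I_{X'}|\le\zeta m$ whenever $X\ne X'$. If $\Lambda$ had $4/\eta$ distinct elements, their sets $I_X$ would cover at least $2m-(8/\eta^2)\zeta m>m$ indices. Hence $|\Lambda|<4/\eta$.

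\medskip\noindent
\emph{Step 2: the exceptional set.} A \emph{slot} is a pair $\sigma=(e,j)\in[m]\times[t]$. Its \emph{position} is the $j$-th entry of $\Gamma(e)$. Its \emph{value} $a_\sigma$ is the $j$-th row of $A^{(e)}$ if $e\in I$, and the zero row otherwise. By Fact \ref{fact:sampler}(i), each position has exactly $t$ slots. Consider two experiments, each of which outputs a row vector $\Delta\in\F_2^\ell$.
\begin{enumerate}
\item Pick a uniform check $P$ and, independently for each $i\in P$, a uniform slot at position $i$. Output the sum of their values.
\item Pick a uniform position and two independent uniform slots at that position. Output the difference of their values.
\end{enumerate}
Let $p_1(f)$ and $p_2(f)$ be the probabilities, in the two experiments, that $\Delta\ne0$ and $\Delta C_f^\top=0$. By (\ref{eq:dist}), each averages to at most $\zeta$ over $f\in[m]$. Define
\[
F\triangleq\{f:p_1(f)+p_2(f)>2\zeta/\eta\}.
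\]
By Markov's inequality, $|F|\le\eta m$.

\medskip\noindent
\emph{Step 3: a matrix that passes most checks.} Fix $f\notin F$ and $B$ as in the statement. Let $I^*$ be the set of $e\in I$ satisfying (\ref{eq:agree}), so $|I^*|\ge\eta m$. Call a slot $(e,j)$ \emph{live} if $e\in I^*$. Reading (\ref{eq:agree}) row by row gives
\begin{equation}\label{eq:live}
a_\sigma C_f^\top=M_iB\qquad\text{for every live slot $\sigma$ at position $i$.}
\end{equation}
Suppose all the slots picked in an experiment are live. Then $\Delta C_f^\top=0$ by (\ref{eq:live}); in the first experiment this uses $\sum_{i\in P}M_i=0$. So the event that all picked slots are live and $\Delta\ne0$ has probability at most $p_1(f)$ in the first experiment, and at most $p_2(f)$ in the second.

Call a position \emph{rich} if at least an $\eta/2$ fraction of its slots are live. The number of live slots at position $i$ equals the number of entries of $\Gamma(i)$ in $I^*$. By Fact \ref{fact:sampler}(ii), at most $\zeta m$ positions are not rich.

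Build a random matrix $Z\in\F_2^{m\times\ell}$ as follows. Independently for each rich $i$, let $Z_i$ be the value of a uniform live slot at position $i$. Set the other rows to zero. Let $\theta_1$ be the fraction of checks that $Z$ violates. Let $\theta_2$ be the fraction, among all $mt$ slots, of those that are live and whose value differs from the row of $Z$ at their position.

At most a $D\zeta$ fraction of the checks contain a position that is not rich. For any other check, the slots used by $Z$ are distributed as in the first experiment conditioned on all of them being live. The conditioning event has probability at least $(\eta/2)^D$. Therefore
\[
\mathbb E[\theta_1]\le D\zeta+(2/\eta)^Dp_1(f).
\]
Similarly, at most a $\zeta$ fraction of the slots have a position that is not rich. At a rich position, compare a uniform slot with the slot used by $Z$. This is the second experiment conditioned on its second slot being live, an event of probability at least $\eta/2$. Therefore
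\[
\mathbb E[\theta_2]\le\zeta+(2/\eta)\,p_2(f).
\]
Since $f\notin F$,
\[
\mathbb E[\theta_1+\theta_2]\le(D+1)\zeta+(2/\eta)^{D+1}\zeta\le2(2/\eta)^{D+1}\zeta=\theta.
\]
Fix an outcome $Z$ with $\theta_1,\theta_2\le\theta$.

\medskip\noindent
\emph{Step 4: decoding.} Lemma \ref{lem:matrix} gives a matrix $X$ with $\wt(Z-MX)\le2\theta/\kappa=\delta\eta/12$. The number of live slots whose value differs from the row of $MX$ at their position is then at most $(\theta+\delta\eta/12)mt\le(\delta\eta/8)mt$. Each $e\in I^*\setminus I_X$ accounts for at least $\delta t/4$ such slots. So $|I^*\setminus I_X|\le\eta m/2$, and therefore $X\in\Lambda$.

Finally, if $i$ is rich and $Z_i=M_iX$, then (\ref{eq:live}) gives $M_iB=Z_iC_f^\top=M_iXC_f^\top$. Hence
\[
\wt\big(M(B-XC_f^\top)\big)\le\zeta+\delta\eta/12<\delta.
\]
Applying Theorem \ref{thm:ltc}(i) to each column yields $B=XC_f^\top$.
\end{proof}

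\subsubsection*{Completing the proof}

\begin{claim}\label{claim:compare}
Suppose $H$ has no $k$-clique. For every nonempty $S\subseteq V_0$ there are a test $T$ and a vertex $v\in S$ with $|T\cap S|\ge|N(v)\cap S|$.
\end{claim}

\begin{proof}
Let $I$ be the set of indices of the vertices in $S$. If $|I|\le\epsilon m/2$, then $S\subseteq T(\varphi,I)$ for any forbidden $\varphi$, and we are done. Otherwise, choose a representative $v_e=(e,A^{(e)},B^{(e)})\in S$ for each $e\in I$. Apply Lemma \ref{lem:decode} to the matrices $A^{(e)}$ to obtain $\Lambda$ and $F$. Define the \emph{unexplained} part of $S$ as
\[
U\triangleq\{(f,A,B)\in S:\ f\notin F\ \text{ and }\ B\ne XC_f^\top\text{ for all }X\in\Lambda\}.
\]

\emph{Choosing the vertex.} By (\ref{eq:edge}) and Lemma \ref{lem:decode}, each vertex of $U$ lies in $N(v_e)$ for fewer than $\eta m$ indices $e\in I$. Thus
\[
\sum_{e\in I}|N(v_e)\cap U|\le\eta m|U|.
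\]
By (\ref{eq:dist}), at most $\binom{|\Lambda|}{2}\zeta m\le\epsilon m/4$ indices $e$ have $C_eX=C_eX'$ for two distinct $X,X'\in\Lambda$. More than $\epsilon m/4$ indices of $I$ remain. Averaging over them, we find $e\in I$ such that the matrices $C_eX$, $X\in\Lambda$, are distinct and
\begin{equation}\label{eq:few}
|N(v_e)\cap U|\le\frac{4\eta}{\epsilon}|U|=\frac\epsilon8|U|.
\end{equation}
Put $v=v_e$.

\medskip
\emph{Choosing the test.} At most one $X^*\in\Lambda$ has $C_eX^*=A^{(e)}$. If it exists, it is not valid, because $H$ has no $k$-clique; let $\varphi$ be a forbidden pattern that it contains. If it does not exist, let $\varphi$ be any forbidden pattern. Let
\[
J_1\triangleq\big\{f:\ (A^{(e)}-C_eX)C_f^\top=0\text{ for some }X\in\Lambda\text{ with }C_eX\ne A^{(e)}\big\}.
\]
By (\ref{eq:dist}), $|J_1|\le|\Lambda|\zeta m\le\eta m$. Let $J_2$ consist of the $\lfloor\epsilon m/4\rfloor$ indices that occur most often in $U$, breaking ties arbitrarily. Since $m\ge4/\epsilon$, we have $|J_2|\ge\epsilon m/8$. So at least $\epsilon|U|/8$ vertices of $U$ have their index in $J_2$. The set $J=F\cup J_1\cup J_2$ has size at most $2\eta m+\epsilon m/4\le\epsilon m/2$, so $T=T(\varphi,J)$ is a test.

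\medskip
\emph{Comparing them.} Inside $U$, the choice of $J_2$ and (\ref{eq:few}) give $|T\cap U|\ge|N(v)\cap U|$. It remains to show that $T$ contains every $(f,A,B)\in N(v)\cap(S\setminus U)$.

If $f\in F$ this is immediate. Otherwise $B=XC_f^\top$ for some $X\in\Lambda$, and (\ref{eq:edge}) gives $(A^{(e)}-C_eX)C_f^\top=0$. So either $f\in J_1$ or $X=X^*$. In the first case the vertex is in $T$ because $f\in J$. In the second, write $\varphi=(i,j,x,x')$. Then $B_i=X^*_iC_f^\top=xC_f^\top$, and likewise $B_j=x'C_f^\top$, so the vertex is again in $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sound}]
Suppose $S$ is a $(\beta+\gamma,\beta)$-community. By Claim \ref{claim:ring}, $S\subseteq V_0$. Take $T$ and $v$ from Claim \ref{claim:compare}, and let $u$ be a vertex on the ring of $T$. Then $u\notin S$, so
\[
\beta|S|\ \ge\ |N(u)\cap S|\ =\ |T\cap S|\ \ge\ |N(v)\cap S|\ \ge\ (\beta+\gamma)|S|,
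\]
which is impossible. This proves the lemma, and with it Theorem \ref{thm:main}.
\end{proof}

\subsection{Running time lower bounds}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\epsilon$ be constant. By Theorem \ref{thm:main}, a polynomial-time algorithm for {\sc Gap-Community}$_\epsilon$ would solve $k$-{\sc Clique} in time $2^{O(k)}h^{O(1)}$. Since $k$-{\sc Clique} is $\Wone$-complete \cite{DF95}, part (a) follows.

For (b), start from 3SAT with $L$ clauses and put $s=\sqrt L$. For (c), start from {\sc $K\times K$ Clique} and put $s=\sqrt{K\log K}$. In both cases Fact \ref{fact:group} gives an instance with $k=\lceil s\rceil$ and $\log h=O(s)$. Theorem \ref{thm:main} turns it, in time $2^{O(s)}$, into a graph with $\log n=O(s)$. An $n^{O(\log^{1-a}n)}$-time algorithm, with $0<a<1$, would thus solve 3SAT in time $2^{O(L^{1-a/2})}$. An $n^{o(\log n)}$-time algorithm would solve {\sc $K\times K$ Clique} in time $2^{o(K\log K)}$.

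For the last statement, run the reduction with parameter $\epsilon'=1/\lceil2\log s\rceil$. It takes time $2^{O(s\log^cs)}$, and $\log n=O(s\log^cs)\le s^2$ for large $s$. Hence $\epsilon'\le1/\log\log n$, and the output satisfies the promise for $\epsilon=1/\log\log n$. The running time in (b) becomes $2^{L^{1-a/2+o(1)}}$. For $c'>2c$, time $n^{\log n/(\log\log n)^{c'}}$ becomes $2^{o(s^2)}$.
\end{proof}

\end{document}
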